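\documentclass[12pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ch}{\mathop{\mathrm{Ch}}\nolimits}
\newcommand{\upperW}{\overline{w}}
\newcommand{\lowerW}{\underline{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Short Proofs for Near-Feasible Stable Matchings\\ with Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider matching with contracts when every hospital pays its doctors out of a fixed budget.
Kawase and Iwasaki showed that, for additive utilities, deferred acceptance finds a stable matching
after each budget is raised by less than the hospital's largest wage, and that this bound is optimal.
We give short, self-contained proofs of both halves of this result.
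For the upper bound, we follow one nondecreasing price for each hospital and finish with one inequality;
no axioms on choice functions and no knapsack relaxation are needed.
For the lower bound, we replace their construction, which needs arbitrarily many hospitals, by a market with two.
We also prove in one paragraph their general theorem that compatible choice functions lead to
near-feasible stable matchings.
\end{abstract}

\noindent{\small\textbf{\textit{JEL Classification---}} C78, D47}

\section{Introduction}

This paper concerns two-sided markets in which a hospital may hire any number of doctors
as long as their wages fit within its budget.
In such a market, every matching may be blocked by some hospital together with a group of
doctors~\cite{MR86,MM10,Abi16}.
Kawase and Iwasaki~\cite{KI17} determined how far the budgets must be relaxed to restore stability.
Let $B_h$ be the budget of hospital $h$ and $\upperW_h$ the largest wage it offers.
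Their main result is that, for additive utilities, a deferred acceptance (DA) mechanism finds
a matching that is stable for some budgets $B'_h$ with
\[
  B_h\le B'_h<B_h+\upperW_h ,
\]
and that the term $\upperW_h$ cannot be reduced by any constant factor.
We reprove this result in full, for the same mechanism and with the same running time.

The original proof of the upper bound has two layers.
An induction over the rounds of DA shows that three conditions on choice functions
(substitutability, irrelevance of rejected contracts, and compatibility) together imply stability.
These conditions are then checked for a greedy choice function,
the last of them through the fractional knapsack problem.
We bypass both layers.
The utility per unit wage of the last contract that a hospital keeps acts as a price, and this price never falls.
The final price therefore separates the contracts that the hospital holds from all those that it has rejected,
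and stability follows in one line.
The compatibility theorem is then unnecessary for the upper bound.
Since it covers general preferences, we prove it separately, without the induction.

The original proof of the lower bound uses a number of hospitals that grows without limit as the bound is approached.
A central hospital is connected to many auxiliary ones, and the analysis tracks which doctor each of these hires.
We use a single auxiliary hospital, where the arrival of one doctor displaces a large pool of cheap doctors.
However the two budgets are inflated, some member of the pool is left without a job, and she completes a blocking coalition.
The statements below are those of~\cite{KI17}, except that our lower bound holds with only two hospitals,
which is the smallest possible number.

Several ingredients come from earlier work.
Dean, Goemans, and Immorlica~\cite{DGI06} introduced a variant of the Gale--Shapley algorithm~\cite{GS62}
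that overfills each capacity by at most one job, and Cseh and Dean~\cite{CD16} refined it.
They consider ordinal rankings and blocking pairs, but the monotonicity behind our prices is the usual one for such algorithms.
Viewing admission cutoffs as prices is also standard~\cite{AL16},
and our closing inequality is the exchange argument underlying Dantzig's greedy rule~\cite{Dan57}.
Letting a hospital choose from all offers it has ever received, as we do for the compatibility theorem,
goes back to Hatfield and Milgrom~\cite{HM05}; see also~\cite{AS13}.
Our lower bound starts from the familiar three-doctor pattern of nonexistence (see~\cite[Example~1]{KI17}),
and it borrows from~\cite{KI17} the use of doctors who only absorb part of a budget.

Among other related studies, Kawase and Iwasaki~\cite{KI18} keep the budgets and relax stability instead.
Nguyen and Vohra~\cite{NV18} and Cs\'aji~\cite{Csa25} obtain near-feasible stable solutions
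in other models by rounding fractional ones.
Hu and Plaxton~\cite{HP26} prove NP-hardness for ordinal notions of coalitional stability with exact capacities.

Section~\ref{sec:pre} fixes the model.
Section~\ref{sec:imp} proves the lower bound, Section~\ref{sec:com} the compatibility theorem,
and Section~\ref{sec:mech} the upper bounds; these three sections are independent of one another as far as
stability is concerned.
Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

We use the model of~\cite{KI17}.
A market has finite sets $D$ of doctors, $H$ of hospitals, and $X$ of contracts.
A contract $x=(x_D,x_H,x_W)$ specifies a doctor, a hospital, and a positive wage;
the same pair may have several contracts.
We discard agents who have no contract.
For $Y\subseteq X$, let $Y_d$ and $Y_h$ be the contracts of $Y$ that involve $d$ and $h$,
and let $w(Y)=\sum_{x\in Y}x_W$.
Hospital $h$ has a budget $B_h$, and its smallest and largest wages satisfy $0<\lowerW_h\le\upperW_h\le B_h$.

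A \emph{matching} is a set of contracts containing at most one for each doctor.
Doctor $d$ strictly ranks the contracts of $X_d$ and the option of being unmatched;
the contracts above this option are \emph{acceptable}.
Hospital $h$ has a weak preference $\succsim_h$ over the matchings contained in $X_h$.
The market is \emph{additive} if there are utilities $f(x)\ge 0$ such that
every hospital compares matchings by $f(Y)=\sum_{x\in Y}f(x)$.

\begin{definition}[$B'_H$-stability]\label{def:stable}
Let $B'_H=(B'_h)_{h\in H}$ be a budget profile and $M$ a matching.
A matching $S\subseteq X_h$ \emph{blocks} $M$ at $h$ if
\begin{enumerate}
\item[(i)] for every $x\in S\setminus M$, doctor $x_D$ prefers $x$ to her assignment in $M$;
\item[(ii)] $w(S)\le B'_h$; and
\item[(iii)] $S\succ_h M_h$.
\end{enumerate}
The matching $M$ is \emph{$B'_H$-stable} if $w(M_h)\le B'_h$ for all $h$ and nothing blocks it.
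\end{definition}

The \emph{generalized DA}~\cite{HM05} is specified by a choice function for each hospital,
which selects a subset $\Ch_h(Y)$ of every $Y\subseteq X_h$.
In each round, every doctor proposes her favorite acceptable contract that has not yet been rejected, if she has one.
A hospital $h$ whose proposals form the set $Y$ keeps $\Ch_h(Y)$ and rejects the others.
Since no contract is rejected twice, some round has no rejection.
The mechanism then stops and returns the proposals of that round.

In Sections~\ref{sec:com} and~\ref{sec:mech}, $M$ denotes the returned matching
and $R$ the set of all rejected contracts.
We use two facts about the mechanism.
\begin{enumerate}
\item[(F1)] A contract kept in one round is proposed again in the next round, if there is one,
  because its doctor has received no new rejection.
\item[(F2)] If $S\subseteq X_h$ satisfies (i), then $S\subseteq M_h\cup R_h$,
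  because each doctor ends with her best option outside $R$.
\end{enumerate}

\section{Impossibility}\label{sec:imp}

We first show that an excess of almost $\upperW_h$ can be unavoidable.
The following is Theorem~1 of~\cite{KI17}, with the number of hospitals reduced to two.

\begin{theorem}\label{thm:lower}
Let $0<\alpha<\beta<1$.
There is an additive market with two hospitals, each satisfying $\upperW_h=\beta B_h$,
that has no $B'_H$-stable matching whenever $B_h\le B'_h\le(1+\alpha)B_h$ for both hospitals.
\end{theorem}

\begin{proof}
Choose an integer $n$ with $\alpha+1/n<\beta$; note that $n\ge2$.
Both hospitals have budget $1$.
The contracts are listed below, and all are acceptable.
A doctor with two contracts has the same utility for both hospitals.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
doctor & utility & wage at $h_1$ & wage at $h_2$ & preference\\\hline
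$e_1,\dots,e_n$     & $9n^2$   & $(1-\beta)/n$ & --      & $h_1$\\
$a$                 & $3n^2+1$ & $\beta$       & --      & $h_1$\\
$b$                 & $3n^2$   & $\beta-1/n$   & $\beta$ & $h_1\succ h_2$\\
$c_1,\dots,c_{n^2}$ & $2$      & $1/n$         & $1/n^2$ & $h_2\succ h_1$
\end{tabular}
\end{center}
The largest wage of each hospital is $\beta$.
We name contracts by their doctors, and write $E$ for the set of all $e_i$ and $C$ for the set of all $c_i$.
Suppose that a $B'_H$-stable matching exists with $1\le B'_h\le1+\alpha$ for both hospitals.

\smallskip
\emph{Hospital $h_1$ hires all of $E$.}
Each $e_i$ is worth more than all doctors outside $E$ together, as $9n^2>8n^2+1$.
So if some $e_i$ were unmatched, then $E$, which costs $1-\beta$, would block at $h_1$.

\smallskip
\emph{Hospital $h_1$ hires $a$.}
Suppose not.
The set $E\cup\{a\}$ costs $1$ and does not block, while $a$ is worth more than $b$ and also more than $C$.
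Hence $h_1$ must hire both $b$ and some $c_i$.
Then $h_2$ hires a proper subset of $C$.
Since $C$ costs $1$ at $h_2$ and its members rank $h_2$ first, $C$ blocks at $h_2$, a contradiction.

\smallskip
\emph{Hospital $h_2$ hires $b$.}
After paying $E$ and $a$, hospital $h_1$ has at most $\alpha<\beta-1/n$ left, so it does not hire $b$.
If $b$ were unmatched, then $\{b\}$ would block at $h_2$, since $b$ is worth more than $C$.

\smallskip
Now count the members of $C$ who are hired.
Hospital $h_1$ can afford at most $\alpha n<n$ of them,
and $h_2$ at most $(1+\alpha-\beta)n^2<n^2-n$.
Thus some $c_i$ is unmatched.
Let $h_1$ replace $a$ by $b$ and this $c_i$.
Its total wage is unchanged, its utility rises by $1$, and both newcomers are better off.
This is a blocking set, a contradiction.
\end{proof}

One hospital is never enough for such an example:
its favorite affordable matching of acceptable contracts is stable for the original budget.

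\section{Compatibility}\label{sec:com}

In this section the preferences of the hospitals need not be additive.
We consider the following conditions, each required for all $Y\subseteq Y'\subseteq X_h$.

\begin{definition}
A choice function $\Ch_h$ satisfies
\begin{itemize}
\item \emph{substitutability} (SUB) if $Y\setminus\Ch_h(Y)\subseteq Y'\setminus\Ch_h(Y')$;
\item \emph{irrelevance of rejected contracts} (IRC) if $\Ch_h(Y')\subseteq Y$ implies $\Ch_h(Y)=\Ch_h(Y')$;
\item \emph{compatibility} (COM) if $\Ch_h(Y')\succsim_h Y$ whenever these two sets are matchings and
  $w(Y)\le\max\{B_h,w(\Ch_h(Y'))\}$.
\end{itemize}
\end{definition}

The next statement is Theorem~2 of~\cite{KI17}.
The original proof identifies, round by round, a hospital's choice from all offers made so far.
It is enough to look at that choice once, at the end.

\begin{theorem}\label{thm:com}
If every $\Ch_h$ satisfies SUB, IRC, and COM, then the output $M$ of the generalized DA is $B'_H$-stable
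for $B'_h=\max\{B_h,w(M_h)\}$.
\end{theorem}

\begin{proof}
Fix $h$ and let $T=M_h\cup R_h$.
By (F1), the set of proposals to $h$ in any round is a subset of $T$.
Each contract of $R_h$ was rejected from such a subset, so SUB gives $\Ch_h(T)\subseteq M_h$.
By IRC, $\Ch_h(T)=\Ch_h(M_h)$, and this equals $M_h$ because the last round has no rejection.
A matching $S\subseteq X_h$ satisfying (i) and (ii) lies in $T$ by (F2), so COM gives $M_h\succsim_h S$.
Hence $S$ does not block, and $w(M_h)\le B'_h$ holds by definition.
\end{proof}

\section{Near-Feasible Stable Mechanisms}\label{sec:mech}

We now assume that the market is additive.
The \emph{density} of a contract $x$ is $f(x)/x_W$.
Each hospital lists its contracts in nonincreasing order of density, with ties broken in a fixed way.

The two mechanisms of~\cite{KI17} for general additive utilities differ only in when a hospital has had enough,
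so we treat them together.
Suppose that some subsets of $X_h$ are declared \emph{full}, subject to two requirements:
supersets of full sets are full, and every full set has total wage at least $B_h$.
The \emph{greedy choice} from $Y\subseteq X_h$ is the shortest full initial segment of $Y$ in the list,
or all of $Y$ if $Y$ is not full.

\begin{lemma}\label{lem:price}
With greedy choices, the output $M$ of the generalized DA is $B'_H$-stable for $B'_h=\max\{B_h,w(M_h)\}$.
\end{lemma}

\begin{proof}
Fix $h$.
In a round in which its proposals form a full set, let its \emph{price} be the density of the last contract that it keeps.
In any other round it keeps everything, and we let the price be $0$.
In every round, the kept contracts have density at least the price, and the rejected ones have density at most the price.

The price never falls.
Indeed, if it equals $q>0$ in some round, then $h$ keeps a full set of contracts with densities at least $q$,
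and by (F1) these are proposed again.
So in the next round the proposals of density at least $q$ form a full initial segment,
and the shortest full initial segment ends within it.

Let $p$ be the price in the last round.
We have shown that $f(x)\ge p\,x_W$ on $M_h$ and $f(x)\le p\,x_W$ on $R_h$.
Moreover, either $p=0$, or $M_h$ is full and hence $w(M_h)=B'_h$.
If $S\subseteq X_h$ satisfies (i) and (ii), then $S\setminus M_h\subseteq R_h$ by (F2), and therefore
\[
  f(S)-f(M_h)
  \le p\cdot w(S\setminus M_h)-p\cdot w(M_h\setminus S)
  = p\,\bigl(w(S)-w(M_h)\bigr)\le 0 .
\]
Hence $S$ does not block, and $w(M_h)\le B'_h$ holds by definition.
\end{proof}

In both mechanisms below, fullness is a threshold on the number of contracts or on their total wage.
The heap implementation of~\cite{KI17} then takes $O(|X|\log|X|)$ time, as follows.
Each doctor keeps a pointer into her sorted list.
Each hospital keeps its proposals in a heap, together with their number and total wage.
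After the first round, only the doctors just rejected make new proposals,
and only the hospitals receiving them need to act.
Such a hospital inserts the new proposals,
and then deletes its last proposal for as long as the remaining ones form a full set.
Each contract is inserted and deleted at most once, and each round except the last has a deletion.

\subsection{Strategy-Proof Mechanism}

Let $k_h=\lceil B_h/\lowerW_h\rceil$, and call a subset of $X_h$ full if it has at least $k_h$ contracts.
Such a set costs at least $k_h\lowerW_h\ge B_h$, as required.
The greedy choice takes the first $k_h$ proposals, which is Algorithm~2 of~\cite{KI17}.

A mechanism is \emph{strategy-proof} for doctors if no doctor can gain by misreporting her ranking,
whatever the others report.
For this property we rely, as~\cite{KI17} does, on a theorem of Hatfield and Milgrom~\cite{HM05}
(see also~\cite{AS13,HK12}):
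the generalized DA is strategy-proof for doctors if every $\Ch_h$ satisfies SUB and IRC
and $|\Ch_h(Y)|\le|\Ch_h(Y')|$ for all $Y\subseteq Y'\subseteq X_h$.
This is the only external result we use, and it enters only the following theorem, which is Theorem~3 of~\cite{KI17}.

\begin{theorem}\label{thm:sp}
With these choice functions, the generalized DA is strategy-proof for doctors.
In $O(|X|\log|X|)$ time it returns a $B'_H$-stable matching with $B_h\le B'_h\le k_h\upperW_h$ for all $h$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:price} and note that both $B_h$ and $w(M_h)$ are at most $k_h\upperW_h$.
A contract preceded by $k_h$ others remains so in a larger set,
deleting contracts outside the first $k_h$ does not change the first $k_h$,
and $|\Ch_h(Y)|=\min\{k_h,|Y|\}$.
These are the three hypotheses of the quoted theorem.
\end{proof}

\subsection{Non-Strategy-Proof Mechanism}

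Now call $Y\subseteq X_h$ full if $w(Y)\ge B_h$.
The greedy choice accepts proposals in order until the budget is reached or exceeded,
which is Algorithm~3 of~\cite{KI17}.

\begin{example}
Take the market of Theorem~\ref{thm:lower} with $\alpha=1/2$, $\beta=4/5$, and $n=4$.
In the first round $h_1$ receives $E$, $b$, and $a$, in this order of density,
and the running wage totals are $0.2$, $0.75$, and $1.55$.
It keeps them all, and $a$ sets its price.
Hospital $h_2$ receives and keeps $C$, so the mechanism stops.
The new budget of $h_1$ is $1.55$, which lies between $1+\alpha$ and $1+\beta$.
\end{example}

We arrive at the upper bound, Theorem~5 of~\cite{KI17}.

\begin{theorem}\label{thm:upper}
With these choice functions, the generalized DA returns in $O(|X|\log|X|)$ time
a $B'_H$-stable matching with $B_h\le B'_h<B_h+\upperW_h$ for all $h$.
\end{theorem}

\begin{proof}
A nonempty greedy choice without its last contract is not full, so it costs less than $B_h$.
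Hence $w(M_h)<B_h+\upperW_h$, and Lemma~\ref{lem:price} applies.
\end{proof}

Theorem~\ref{thm:lower} with $\alpha=\gamma\beta$ shows that $\upperW_h$ cannot be replaced here
by $\gamma\upperW_h$ for any constant $0<\gamma<1$.

\section{Conclusion}\label{sec:con}

We have given short proofs that the largest wage is exactly the budget excess needed for stability in additive markets.
Sufficiency rests on a price that never falls, and necessity on a count of the doctors that two hospitals can afford.
The compatibility theorem follows from a single look at the set of all offers.
We have not revisited the supplementary results of~\cite{KI17},
such as those for proportional or uniform utilities.

The utilities in the original lower bound are distinct powers of two at each hospital,
so the preferences there are lexicographic.
Ours are not, since $b$ and $c_i$ together outweigh $a$.
We do not know whether two hospitals suffice under that additional restriction.

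\begin{thebibliography}{99}

\bibitem{Abi16}
A.~Abizada.
Stability and incentives for college admissions with budget constraints.
\emph{Theoretical Economics}, 11(2):735--756, 2016.

\bibitem{AS13}
O.~Ayg\"un and T.~S\"onmez.
Matching with contracts: Comment.
\emph{American Economic Review}, 103(5):2050--2051, 2013.

\bibitem{AL16}
E.~M. Azevedo and J.~D. Leshno.
A supply and demand framework for two-sided matching markets.
\emph{Journal of Political Economy}, 124(5):1235--1268, 2016.

\bibitem{Csa25}
G.~Cs\'aji.
Near-feasible solutions to complex stable matching problems.
arXiv:2502.02503, 2025.

\bibitem{CD16}
\'A.~Cseh and B.~C. Dean.
Improved algorithmic results for unsplittable stable allocation problems.
\emph{Journal of Combinatorial Optimization}, 32, 2016. arXiv:1411.6818.

\bibitem{Dan57}
G.~B. Dantzig.
Discrete-variable extremum problems.
\emph{Operations Research}, 5(2):266--288, 1957.

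\bibitem{DGI06}
B.~C. Dean, M.~X. Goemans, and N.~Immorlica.
The unsplittable stable marriage problem.
In \emph{Proceedings of IFIP TCS}, 2006.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{HK12}
J.~W. Hatfield and S.~D. Kominers.
Matching in networks with bilateral contracts.
\emph{American Economic Journal: Microeconomics}, 4(1):176--208, 2012.

\bibitem{HM05}
J.~W. Hatfield and P.~R. Milgrom.
Matching with contracts.
\emph{American Economic Review}, 95(4):913--935, 2005.

\bibitem{HP26}
Z.~Hu and C.~G. Plaxton.
Hospitals/residents with inseparable couples: Finding a coalition-stable assignment is NP-hard.
arXiv:2607.18634, 2026.

\bibitem{KI17}
Y.~Kawase and A.~Iwasaki.
Near-feasible stable matchings with budget constraints.
arXiv:1705.07643 (our numbering follows this extended version). Conference version in \emph{Proceedings of IJCAI}, 2017.

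\bibitem{KI18}
Y.~Kawase and A.~Iwasaki.
Approximately stable matchings with budget constraints.
In \emph{Proceedings of AAAI}, 2018. arXiv:1711.07359.

\bibitem{MM10}
E.~J. McDermid and D.~F. Manlove.
Keeping partners together: Algorithmic results for the hospitals/residents problem with couples.
\emph{Journal of Combinatorial Optimization}, 19(3):279--303, 2010.

\bibitem{MR86}
S.~J. Mongell and A.~E. Roth.
A note on job matching with budget constraints.
\emph{Economics Letters}, 21(2):135--138, 1986.

\bibitem{NV18}
T.~Nguyen and R.~Vohra.
Near-feasible stable matchings with couples.
\emph{American Economic Review}, 108(11):3154--3169, 2018.

\end{thebibliography}

\end{document}
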